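# Metric Entropy of Holomorphic Function Classes Beyond the Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov's problem asks for the metric entropy of the holomorphic functions bounded by one on a domain $D\subset\mathbb C^n$, measured in the uniform norm on a compact subset $K$. The leading term is known to be a multiple of $\ln^{n+1}(1/\varepsilon)$. We prove that the remainder is $O(\ln^n(1/\varepsilon))$ for every smooth strongly pseudoconvex pair $(K,D)$, and that this order is optimal in every dimension. In the plane we determine the second term. It depends only on the capacity of the pair, the mean Euler characteristic of the sublevel sets of its potential, and one universal constant. We thereby obtain two-term asymptotics for analytic functions bounded on a disk or on a strip, and show that the $\ln\ln(1/\varepsilon)$ factor in the classical remainder estimates is absent.

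## 1 Introduction

Let $D\subset\mathbb C^n$ be a bounded domain and $K\subset D$ a compact set. The holomorphic functions bounded by one on $D$ form a compact subset $\mathcal A_K^D$ of $C(K)$. Kolmogorov asked how its metric entropy grows as $L=\ln(1/\varepsilon)\to\infty$. Under mild assumptions, the answer to leading order is

$$H(\varepsilon;\mathcal A_K^D)=\frac{2\operatorname{cap}(K,D)}{(2\pi)^n(n+1)!}\,L^{n+1}+o(L^{n+1}),\tag{1}$$

where $\operatorname{cap}(K,D)$ is the Bedford–Taylor capacity. For $n=1$ this is due to Babenko, Erokhin, Widom, and others [2, 10, 24]. For $n\ge2$ it follows from the work of Zakharyuta [25] and Nivoche [18]. Bandtlow and Nivoche [3] gave a second proof, and Finski [12] recently gave a third, which covers domains in Stein manifolds. These general results come without a rate.

Remainder estimates appear to be available only for special geometries, and they contain a factor $\ln L$. For the disk and the strip, the classical remainder is $O(L\ln L)$ [15, 23]. Allard and Bölcskei [1] confined the coefficient of $L\ln L$ to an explicit interval by enclosing these classes between ellipsoids, which left even its sign undetermined. The obstruction is that about $N\asymp L^n$ coordinates are active at accuracy $\varepsilon$. Comparing a uniform norm with a Euclidean one then loses a power of $N$ in each coordinate, and hence $N\ln N$ in the entropy.

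The present paper removes this loss and goes past the leading order for general smooth pairs. Theorem 2 replaces the remainder in (1) by the optimal $O(L^n)$. Theorem 5 identifies the second term in the plane, for any number of components and any connectivity. To our knowledge, the second term was not known even for concentric disks. The two results correspond to the sharp remainder and the two-term formula in Weyl's law. We do not determine the second term for $n\ge2$.

We finally fix notation. Entropies are measured with the natural logarithm. Thus $H(\varepsilon;\mathcal A)$ is the logarithm of the least number of $\varepsilon$-balls of the ambient normed space that cover $\mathcal A$. We put $d^c=i(\bar\partial-\partial)$ and $x_+=\max(x,0)$. The Bergman space of $\Omega$ is $A^2(\Omega)$, surface measure is $dS$, and $\operatorname{vol}$ is Lebesgue measure in a finite-dimensional complex Hilbert space. The relation $f\lesssim g$ means $f\le Cg$, where $C$ does not depend on the asymptotic parameters. In decay estimates, $M$ denotes an arbitrarily large exponent.

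## 2 Metric Entropy of Condensers

We begin with the pairs under consideration.

**Definition 1 (Smooth condenser).** The pair $(K,D)$ is a *smooth condenser* if

- $D\subset\mathbb C^n$ is a bounded strongly pseudoconvex domain with $C^\infty$ boundary,
- $K\subset D$ is a finite disjoint union of closures of such domains, and
- $K$ is holomorphically convex in $D$.

Its *potential* $u$ is the supremum of all plurisubharmonic functions that are at most $0$ on $K$ and at most $1$ on $D$. Its *capacity* is $\operatorname{cap}(K,D)=\int_D(dd^cu)^n$. We set $\Omega_0=\operatorname{int}K$ and $\Omega_t=\{u<t\}$ for $t>0$.

For $n=1$, pseudoconvexity is no restriction, and $u$ is harmonic in $D\setminus K$. The properties of $u$ that we need are collected in Appendix A. The first main result is the following.

**Theorem 2.** *For every smooth condenser in $\mathbb C^n$,*

$$H(\varepsilon;\mathcal A_K^D)=\frac{2\operatorname{cap}(K,D)}{(2\pi)^n(n+1)!}\,L^{n+1}+O(L^n).$$

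*Proof.* See Appendix C.3. ∎

The second term involves a constant, which we introduce next.

**Definition 3.** Let $\Sigma_N\subset\mathbb C^N$ be the set of the first $N$ Taylor coefficients of the analytic functions bounded by one on the unit disk. Let $B_N\subset\Sigma_N$ be the set of coefficient vectors of the polynomials of degree less than $N$ that are bounded by one on the unit disk.

**Lemma 4.** *We have $\operatorname{vol}\Sigma_N=\pi^N/(2N-1)!!$. The limit*

$$\kappa=\lim_{N\to\infty}\frac1N\ln\frac{\operatorname{vol}\Sigma_N}{\operatorname{vol}B_N}$$

*exists, and $0\le\kappa\le1+\ln\pi$.*

*Proof.* See Appendix B. ∎

We do not know a closed form for $\kappa$. The second main result reads as follows.

**Theorem 5.** *Let $(K,D)$ be a smooth condenser in $\mathbb C$, and put*

$$c=\frac{\operatorname{cap}(K,D)}{2\pi},\qquad \bar\chi=\int_0^1\chi(\Omega_t)\,dt,$$

*where $\chi$ is the Euler characteristic. Then*

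$$H(\varepsilon;\mathcal A_K^D)=c\,L^2+(\bar\chi+\kappa c)\,L+o(L).$$

*Proof.* See Appendix C.4. ∎

The function $t\mapsto\chi(\Omega_t)$ is a step function that jumps only at the critical values of $u$. The second term therefore records the levels at which components of $\Omega_t$ merge or enclose a hole.

Both proofs start from the ellipsoid that the unit ball of one Bergman space forms in another. We describe its semi-axes through a boundary eigenvalue problem.

**Definition 6.** Write $\|\cdot\|_t$ for the norm of $A^2(\Omega_t)$. For $s<t$, the singular value decomposition of the restriction operator gives an orthogonal basis $\{e_j\}_{j\ge1}$ of $A^2(\Omega_t)$ that is orthonormal in $A^2(\Omega_s)$. We define $\lambda_1(s,t)\le\lambda_2(s,t)\le\cdots$ by $\|e_j\|_t^2=e^{\lambda_j(s,t)}$, and we put $\hat f_j=\langle f,e_j\rangle_s$.

The levels $t=0$ and $t=1$ are called *regular*. If $n=1$, so are the regular values of $u$ in $(0,1)$. For regular $t$, let $0<\mu_1(t)\le\mu_2(t)\le\cdots$ be the eigenvalues of the quadratic form

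$$Q_t(f)=\int_{\partial\Omega_t}\frac{|f|^2}{|\nabla u|}\,dS$$

on $A^2(\Omega_t)$. The domain of this form is the Hardy space.

**Lemma 7.** *Let $s<t$, and let $\Omega_t$ be smoothly bounded and strongly pseudoconvex. Abbreviate $\lambda_j=\lambda_j(s,t)$.*

1. *For $f\in A^2(\Omega_t)$ and $0\le\theta\le1$, we have $\sum_j|\hat f_j|^2e^{\theta\lambda_j}\le\|f\|^2_{s+\theta(t-s)}$.*
2. *If $t$ is regular, then $(t-s)Q_t(f)\le\lambda_j\|f\|_t^2$ on $\operatorname{span}(e_1,\dots,e_j)$. In particular, $\lambda_j\ge(t-s)\mu_j(t)$.*
3. *If $s$ is regular, then $\lambda_j\le(t-s)\mu_j(s)$.*

*Proof.* See Appendix C.1. ∎

This pinching argument is due to Berndtsson [6], who used it for geodesics of Kähler metrics. We transfer it to condensers with the weights of Berndtsson and Lempert [7]. Doubly orthogonal bases have a long history in Kolmogorov's problem; see [25].

For smooth weights, the eigenvalue asymptotics of forms such as $Q_t$ belong to the theory of Boutet de Monvel and Guillemin [8]. For $n\ge2$, however, the weight $1/|\nabla u|$ is in general only known to be Lipschitz. The next theorem gives the required accuracy at this regularity.

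**Theorem 8.** *Let $n\ge2$, let $\Omega=\{\rho<0\}\subset\mathbb C^n$ be smoothly bounded and strongly pseudoconvex, and let $a$ be a positive Lipschitz function on $\partial\Omega$. The eigenvalues $\mu_j$ of the form $\int_{\partial\Omega}a|f|^2dS$ on $A^2(\Omega)$ satisfy*

$$\sum_j(\lambda-\mu_j)_+=\frac{C_a\,\lambda^{n+1}}{(4\pi)^n(n+1)!}+O(\lambda^n),\qquad C_a=\int_{\partial\Omega}\frac{d^c\rho\wedge(dd^c\rho)^{n-1}}{(a|\nabla\rho|)^n}.$$

*Proof.* See Appendix C.2. ∎

The proof uses coherent states in the manner of Berezin [4], and a commutator argument in the spirit of Laptev and Safarov [16]. The states are adapted to the weight by a change of time along curves in the boundary.

Passing from Bergman norms to uniform norms changes scales by a factor $L^{1/2}$, both on $K$ and on $D$. The two factors cancel, which is why no term $L^n\ln L$ appears.

## 3 Applications to Complex Analytic Functions

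We now return to the classical examples. For functions bounded by a constant other than one, $L$ is to be read as the logarithm of that constant divided by $\varepsilon$.

### 3.1 Functions Bounded on a Disk

Let $D=\{|z|<r'\}$ and $K=\{|z|\le r\}$, and put $s=\ln(r'/r)$. The best previous result [1] is

$$H(\varepsilon;\mathcal A_K^D)=\frac{L^2+(\gamma(\varepsilon)+o(1))L\ln L}{s},\qquad|\gamma(\varepsilon)|\le1.\tag{2}$$

**Corollary 9.** *For concentric disks,*

$$H(\varepsilon;\mathcal A_K^D)=\frac{L^2}{s}+\Big(1+\frac\kappa s\Big)L+o(L).$$

*Proof.* Here $u=\ln(|z|/r)/s$ off $K$. Hence $c=1/s$ and $\bar\chi=1$ in Theorem 5. ∎

Thus $\gamma(\varepsilon)\to0$ in (2), and the true second term is a positive multiple of $L$.

### 3.2 Periodic Functions Analytic on a Strip

Let $\mathcal A_s$ be the class of $2\pi$-periodic functions that are analytic and bounded by one in $|\operatorname{Im}z|<s$, with the uniform norm on $\mathbb R$. The best previous estimate [1] is twice the right-hand side of (2). The compact set is now a curve, so Theorem 5 does not apply directly, but its proof does.

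**Theorem 10.** *We have*

$$H(\varepsilon;\mathcal A_s)=\frac2s\,\big(L^2+(\kappa+\ln2)L\big)+o(L).$$

*Proof.* See Appendix C.5. ∎

### 3.3 Functions Bounded on a Ball

The last example shows that Theorem 2 cannot be improved in any dimension.

**Theorem 11.** *Let $D$ be the unit ball of $\mathbb C^n$ and $K=e^{-s}\overline D$. Then*

$$H(\varepsilon;\mathcal A_K^D)-\frac{2L^{n+1}}{(n+1)!\,s^n}\asymp L^n.$$

*Proof.* Since $\operatorname{cap}(K,D)=(2\pi/s)^n$, the upper bound is Theorem 2.

Let $E$ be the space of polynomials of degree at most $L/s$. The unit balls of $E$ for the uniform norms on $D$ and on $K$ differ by the diagonal map $z^\alpha\mapsto e^{s|\alpha|}z^\alpha$. By Lemma 13(3) below, an $\varepsilon$-ball of $C(K)$ meets $E$ in a set whose volume is at most that of the centered $\varepsilon$-ball of $E$. Therefore

$$H(\varepsilon;\mathcal A_K^D)\ge2\sum_{\alpha\in\mathbb N^n}(L-s|\alpha|)_+=\frac{2L^{n+1}}{(n+1)!\,s^n}+\frac{L^n}{(n-1)!\,s^{n-1}}+O(L^{n-1}).\qquad∎$$

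## A Properties of the Potential

We use the following theorem of P. Guan [14]. For a smooth condenser, the plurisubharmonic solution of $(dd^cu)^n=0$ in $D\setminus K$ with boundary values $0$ on $\partial K$ and $1$ on $\partial D$ is of class $C^{1,1}$ up to the boundary. This solution is the potential. For $n=1$ it is $C^\infty$ up to the boundary.

**Lemma 12.**

1. *We have $u>0$ off $K$, and $\nabla u\ne0$ on $\partial K\cup\partial D$.*
2. *For $\Omega=\Omega_0$ and for $\Omega=D$, the constant $C_a$ with $a=1/|\nabla u|$ equals $\operatorname{cap}(K,D)$.*
3. *The function $u$ has a Lipschitz plurisubharmonic extension to a neighborhood of $\overline D$ for which $\Omega_t$ is smooth and strongly pseudoconvex when $t>1$ is close to $1$.*

*Proof.* (1) Positivity follows from holomorphic convexity, and Hopf's lemma applies on $\partial D$. Let $\rho_K$ be a plurisubharmonic defining function of $K$ near the closure of a neighborhood $U$. Holomorphic convexity gives a continuous plurisubharmonic $\phi$ on $\overline D$ that is negative on $K$ and positive on $\partial U$. For large $A$, the function equal to $\max(\rho_K,A\phi)$ in $U$ and to $A\phi$ outside $U$ is plurisubharmonic. It equals $\rho_K$ near $\partial K$, and a positive multiple of it lies below $u$.

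(2) If $v$ is smooth and constant on $\partial\Omega$, then on $\partial\Omega$

$$d^cv\wedge(dd^cv)^{n-1}=(\partial v/\partial\rho)^n\,d^c\rho\wedge(dd^c\rho)^{n-1}.$$

The resulting Stokes formula for $\int(dd^cv)^n$ extends to $C^{1,1}$ functions. Indeed, these can be approximated in $W^{2,p}$, $p>2n$, by smooth functions with the same constant boundary values. Applied to $u$ on $D\setminus K$, the formula shows that the two constants $C_a$ agree. Next apply it on $D$ to $g(u)$, where $g$ is smooth and convex, vanishes near $0$, and has slope one near $1$. The Monge–Ampère masses of $g(u)$ and $u$ agree, since the two functions differ by a constant near $\partial D$. This identifies $C_a$ with the capacity.

(3) Let $\rho_D$ be a strictly plurisubharmonic defining function of $D$. For large $A$ we have $1+A\rho_D\le u$ in $D$. Extend $u$ by $1+A\rho_D$. ∎

## B Finite-Dimensional Bodies

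We first record some facts on volumes. Orthogonal projection onto a subspace $F$ is denoted by $P_F$.

**Lemma 13.** *Let $B,B'$ be symmetric convex bodies in $\mathbb C^d$, and let $F$ be a subspace of codimension $g$.*

1. *We have $\operatorname{vol}B\le\operatorname{vol}(B\cap F)\operatorname{vol}(P_{F^\perp}B)$ and $\operatorname{vol}(P_FB)\operatorname{vol}(B\cap F^\perp)\le\binom{2d}{2g}\operatorname{vol}B$.*
2. *Suppose that $d=O(N)$, that $g=O(\sqrt N)$, and that $B$ lies between centered balls of radii $N^{-A}$ and $N^A$ for a fixed $A$. Then the volumes of $B$, $B\cap F$, and $P_FB$ agree up to factors $e^{o(N)}$.*
3. *A set covered by $k$ sets $T_l$ with $(T_l-T_l)/2\subset B'$ has volume at most $k\operatorname{vol}B'$.*

*Proof.* The first inequality in (1) follows from Fubini's theorem, since the central section is the largest. The second is the Rogers–Shephard inequality [19]. Part (2) follows from (1) and $B\cap F\subset P_FB$. Part (3) is the Brunn–Minkowski inequality, applied to the closed convex hulls of the $T_l$. ∎

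The next lemma reduces entropy to a volume ratio, with a very small error.

**Lemma 14.** *Let $\mathcal A$ be a compact symmetric convex set in a complex normed space. Let $P$ be a projection onto a subspace $E$ of dimension $O(L)$, let $Y$ be the unit ball of $E$, and put $X=P\mathcal A$. Assume that $\|f-Pf\|\le\varepsilon/L$ on $\mathcal A$, and that*

$$\varepsilon Y\subset L^{-1}X+e^{O(\ln^2L)}(X\cap F)$$

*for a subspace $F\subset E$ of dimension $O(\ln^2L)$. Then*

$$H(\varepsilon;\mathcal A)=\ln\frac{\operatorname{vol}X}{\operatorname{vol}(\varepsilon Y)}+O(\ln^4L).$$

*Proof.* An $\varepsilon$-covering of $\mathcal A$ splits $X$ into sets of diameter at most $2\varepsilon(1+1/L)$. Lemma 13(3) gives the lower bound.

For the upper bound it suffices to cover $X$ by translates of $Y'=\varepsilon(1-1/L)Y$. By Rogers and Zong [20], in real dimension $d$ this needs at most

$$(d\ln d+d\ln\ln d+5d)\operatorname{vol}(X+Y')/\operatorname{vol}Y'$$

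translates. The set $e^{O(\ln^2L)}(X\cap F)$ is covered by $e^{O(\ln^4L)}$ translates of $L^{-1}X$. Hence $X+Y'$ is covered by as many translates of $(1+2/L)X$. ∎

*Proof of Lemma 4.* In terms of the Schur parameters $\gamma_j$, which range over the unit disk, the $k$-th Taylor coefficient is $\gamma_k\prod_{j<k}(1-|\gamma_j|^2)$ plus a function of $\gamma_0,\dots,\gamma_{k-1}$. Integrating the Jacobian gives the classical formula

$$\operatorname{vol}\Sigma_N=\prod_{m=0}^{N-1}\frac\pi{2m+1}=\Big(\frac{\pi e}{2N}\Big)^Ne^{o(N)}.$$

By M. Riesz's lemma, the maximum modulus of a polynomial of degree less than $N$ is at most $\sqrt2$ times its maximum over the $2N$-th roots of unity. Sampling at these roots is $\sqrt{2N}$ times an isometry into $\mathbb R^{4N}$. Vaaler's theorem [22] says that every central section of a cube of side one has volume at least one. Consequently,

$$\operatorname{vol}(B_N\cap G)\ge(2N)^{-\dim G}\quad\text{for every complex subspace }G.\tag{3}$$

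This gives the bounds on $\kappa$. It remains to show that the bounded sequence $v(N)=N^{-1}\ln(N^N\operatorname{vol}B_N)$ converges.

Fix $N$ and $r\ge2$. For large $N_1$ put $k=\lfloor N_1/(N+2r)\rfloor$. Divide the circle into $k$ equal arcs $I_l$, and let $w_l$ be the convolution of $1_{I_l}$ with the Fejér kernel of degree $kr-1$. For $k$-tuples of polynomials of degree less than $N$, with squared norm $k^{-1}\sum\|p_l\|_2^2$, set

$$Tp=\sum_lw_l(z)p_l(z^k),\qquad T_0p=\sum_l1_{I_l}(z)p_l(z^k).$$

Since $w_l\ge0$ and $\sum w_l=1$, the map $z^{kr}T$ sends $(B_N)^k$ into $B_{N_1}$. The map $T_0$ is an isometry into $L^2$. From $k\|w_l-1_{I_l}\|_2^2\le\beta:=Cr^{-1}\ln r$ we get $\|T-T_0\|_{HS}^2\le\beta kN$. Therefore $\|Tp\|\ge(1-\beta^{1/4})\|p\|$ on a subspace $F$ of codimension $g\le\beta^{1/2}kN$.

The body $(B_N)^k$ lies in the unit ball and has volume $e^{kNv(N)}(kN)^{-kN}$. By Lemma 13(1), its section by $F$ has at least $g!/\pi^g$ times this volume. The image of $F$ has codimension $g'=N_1-kN+g$ in $\mathbb C^{N_1}$. Applying Lemma 13(1) and (3) to $B_{N_1}$, we obtain

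$$e^{N_1v(N_1)}\ge e^{kNv(N)}\,(1-\beta^{1/4})^{2kN}\Big(\frac g{\pi eN_1}\Big)^g\,2^{-g'}\binom{2N_1}{2g'}^{-1}.$$

If $r$, $N/r$, and $N_1/N$ are large, then $\beta$, $g/N_1$, and $g'/N_1$ are small. Hence $\liminf v\ge\limsup v$. ∎

We also need weighted versions of the two bodies. The mean over the circle is denoted by $\langle\cdot\rangle$.

**Lemma 15.** *Let $h$ be smooth and positive on the unit circle. Define $\Sigma_N(h)$ and $B_N(h)$ as in Definition 3, with the bound $|f|\le h$ on the circle. Then*

$$\ln\operatorname{vol}\Sigma_N(h)=N\ln\frac{\pi e}{2N}+2N\langle\ln h\rangle+o(N),$$

*and $\ln\operatorname{vol}B_N(h)=\ln\operatorname{vol}\Sigma_N(h)-\kappa N+o(N)$.*

*Proof.* Multiplication by the outer function of modulus $h$ maps $\Sigma_N$ onto $\Sigma_N(h)$. It is triangular, with real Jacobian $e^{2N\langle\ln h\rangle}$.

Given $\eta>0$, choose a polynomial $q$, of degree $d$ say, with $e^{-\eta}h\le|q|\le e^\eta h$ on the circle. The section of $B_N(h)$ by the multiples of $q$ lies between $e^{-\eta}qB_{N-d}$ and $e^\eta qB_{N-d}$. The Jacobian of multiplication by $q$ is a Toeplitz determinant with symbol $|q|^2$. By Szegő's theorem it equals $e^{2N\langle\ln|q|\rangle+o(N)}$. Apply Lemmata 4 and 13(2), and let $\eta\to0$. ∎

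## C Proofs

### C.1 Proof of Lemma 7

We use Berndtsson's theorem [5, Theorem 1.1] in the following form. Let $\Omega$ be smoothly bounded and strongly pseudoconvex. Let $\phi(w,z)$ be continuous and plurisubharmonic for $w$ in a planar domain and $z$ near $\overline\Omega$. If $\xi_w$ is a holomorphic family of bounded functionals on $A^2(\Omega)$, then the logarithm of the norm of $\xi_w$ with respect to $\int_\Omega|f|^2e^{-\phi(w,\cdot)}$ is subharmonic in $w$. Continuous weights reduce to smooth ones by uniform approximation.

Take $\Omega=\Omega_t$ and $\phi=p\,(u(z)-\operatorname{Re}w)_+$. For a finitely supported unit vector $\beta\in\ell^2$, put

$$\xi_w(f)=\sum_j\beta_j\,e^{(w-s)\lambda_j/(2(t-s))}\hat f_j.$$

The norm of $\xi_w$ is bounded in the strip $s\le\operatorname{Re}w\le t$, and it is at most one on both edges. Hence it is at most one throughout. Take the supremum over $\beta$ and let $p\to\infty$. This gives (1) with the integral on the right taken over $\{u\le s+\theta(t-s)\}$. Approaching $\theta$ from below replaces this set by the open sublevel set.

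Equality holds in (1) at $\theta=0$ and at $\theta=1$. For $f\in\operatorname{span}(e_1,\dots,e_j)$ we obtain

$$\frac1\eta\big(\|f\|_t^2-\|f\|_{t-\eta}^2\big)\le\frac{\lambda_j}{t-s}\|f\|_t^2.$$

If $t$ is regular, it follows that $f$ lies in the Hardy space, and the left-hand side tends to $Q_t(f)$ as $\eta\to0$. The min-max principle gives (2).

If $s$ is regular, differentiation at $\theta=0$ gives $\sum\lambda_j|\hat f_j|^2\le(t-s)Q_s(f)$ for $f\in A^2(\Omega_t)$. These functions are dense in the Hardy space of $\Omega_s$. Indeed, functions holomorphic near $\overline{\Omega}_s$ are dense there, and the Oka–Weil theorem applies to $\overline\Omega_s=\{u\le s\}$. The min-max principle gives (3). ∎

### C.2 Proof of Theorem 8

The components of $\Omega$ can be treated separately. The constant $C_a$ does not depend on $\rho$, so we take $\rho$ strictly plurisubharmonic. Write $Q$ for the form and $\mathcal R(\lambda)=\sum(\lambda-\mu_j)_+$.

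We use the following description of the Bergman kernel [9, 11]. There is a smooth function $\psi$ on $\overline\Omega\times\overline\Omega$ such that $\psi(z,z)=-\rho(z)$, the forms $\bar\partial_z\psi$ and $\partial_\zeta\psi$ vanish to infinite order on the diagonal, and

$$\operatorname{Re}\psi(z,\zeta)\gtrsim|\rho(z)|+|\rho(\zeta)|+|z-\zeta|^2.$$

In terms of $\psi$, the kernel is

$$\mathcal K=F\psi^{-n-1}+G\ln\psi=\int_0^\infty e^{-\xi\psi}\,\mathsf s(z,\zeta,\xi)\,d\xi+\text{smooth}.\tag{4}$$

Here $F$ and $G$ are smooth, and $\mathsf s$ is a symbol of order $n$ supported near the diagonal of the boundary. On $\partial\Omega$,

$$F(z,z)\frac{dS}{|\nabla\rho|}=\frac n{(4\pi)^n}\,d^c\rho\wedge(dd^c\rho)^{n-1}.\tag{5}$$

**Smoothing the weight.** Fix a large $\lambda$ and put $b=a|\nabla\rho|$. Mollifying $b$ at scale $1/\lambda$ changes all eigenvalues, and $C_a$, by factors $1+O(1/\lambda)$. This does not affect the claim. We may therefore assume

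$$b\asymp1,\qquad|\partial^kb|\lesssim\lambda^{k-1}\quad(k\ge1).\tag{6}$$

All constants below are uniform in $\lambda$. A compactly supported function $A$ of one variable is called an *amplitude* if $|A|\lesssim1$ and $|A^{(k)}|\lesssim\lambda^{k-1}$ for $k\ge1$.

**Coherent states.** Let $\mathbf n=\nabla\rho/|\nabla\rho|^2$. The flow of $-\mathbf n$ identifies a thin collar with $[0,r_0)\times\partial\Omega$, where $r=-\rho$. Let $W=J\mathbf n$ on $\partial\Omega$, with $J$ the complex structure, so that $d^c\rho(W)=1$ there. Extend $W$ and $b$ to the collar independently of $r$.

Choose a cutoff $0\le\eta(r)\le1$, supported in the collar and equal to one near $r=0$. For holomorphic $f$ we have $\mathbf nf=-iWf+O(r|\nabla f|)$ and $\|r\nabla f\|\lesssim\|f\|$. Integration in $r$ therefore gives, for $f$ smooth up to the boundary,

$$Q(f)=\int\eta^2\,2b\operatorname{Re}(-i\bar f\,Wf)\,dV+O(\|f\|^2).\tag{7}$$

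Cover $\partial\Omega$ by finitely many small boxes with coordinates $(y,\theta)\in\mathbb R^{2n-2}\times\mathbb R$ in which $W=\partial_\theta$. Choose smooth real cutoffs $\omega_\alpha(r,y,\theta)$, one for each box, with $\sum_\alpha\omega_\alpha^2\,dr\,dy\,d\theta=\eta^2dV$. In each box put

$$\Theta(y,\theta)=\int_0^\theta\frac{d\theta'}{2b(y,\theta')},\qquad w_\tau=(\partial_\theta\Theta)^{1/2}e^{i\tau\Theta}.$$

For $p=(\alpha,r,y,\tau)$, define $k_p\in A^2(\Omega)$ by

$$\langle f,k_p\rangle=(2\pi)^{-1/2}\int\omega_\alpha f\,\overline{w_\tau}\,d\theta,$$

and let $dp=dr\,dy\,d\tau$. We add further indices $p=z\in\Omega$, called *interior*. For these we set $k_p=(1-\eta^2)^{1/2}\mathcal K(\cdot,z)$, $dp=dV$, and $\tau=0$. Plancherel's theorem in the variable $\Theta$, together with (7), yields

$$\|f\|^2=\int|\langle f,k_p\rangle|^2dp,\qquad Q(f)=\int\tau\,|\langle f,k_p\rangle|^2dp+O(\|f\|^2).\tag{8}$$

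Let $\mathcal S_\lambda$ be the set of non-interior $p$ with $0\le\tau\le\lambda$. The proof rests on two estimates.

**Lemma 16.** *For $\lambda\le\lambda'\le2\lambda$, the integrals of $(\lambda'-\tau)_+\|k_p\|^2$ over all $p$ and over $\mathcal S_{\lambda'}$ are both equal to*

$$\frac{C_a\lambda'^{\,n+1}}{(4\pi)^n(n+1)!}+O(\lambda^n).$$

**Lemma 17.** *Let $p=(\alpha,r,y,\tau)$ with $0\le\tau\le\lambda$. Uniformly in $\alpha,y,\tau$,*

$$\int dr\int_{p'\text{ non-interior}}\Big(1+\frac{(\tau'-\tau)^2}\lambda\Big)^2|\langle k_p,k_{p'}\rangle|^2\,dp'\lesssim\lambda^{n-1}.$$

We first complete the proof of the theorem. The quantity $\mathcal R(\lambda)$ is the supremum of $\sum(\lambda-Q(f_j))$ over finite orthonormal families of holomorphic functions that are smooth up to the boundary. By (8) and Bessel's inequality,

$$\mathcal R(\lambda)\le\int(\lambda+C-\tau)_+\|k_p\|^2dp.$$

Lemma 16 gives the upper bound.

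For the lower bound, expand each $k_p$ in eigenfunctions of $Q$. Both identities in (8) then give

$$\begin{aligned}\mathcal R(\lambda+C)&\ge\int_{\mathcal S_\lambda}\big((\lambda+C)\|k_p\|^2-Q(k_p)\big)dp\\&\ge\int_{\mathcal S_\lambda}(\lambda-\tau)\|k_p\|^2dp-\int_{\mathcal S_\lambda}\int(\tau'-\tau)|\langle k_p,k_{p'}\rangle|^2dp'\,dp.\end{aligned}$$

In the double integral, the part with $p'\in\mathcal S_\lambda$ vanishes by antisymmetry. The remaining indices with $\tau'\le0$ contribute a non-positive amount. For $\tau'>\lambda\ge\tau$ we have

$$\tau'-\tau\lesssim\sqrt\lambda\,\Big(1+\frac{\lambda-\tau}{\sqrt\lambda}\Big)^{-3}\Big(1+\frac{(\tau'-\tau)^2}\lambda\Big)^2.$$

By Lemma 17, this part is $O(\sqrt\lambda\cdot\sqrt\lambda\cdot\lambda^{n-1})=O(\lambda^n)$. Lemma 16 now gives the lower bound. ∎

*Proof of Lemma 16.* The interior indices contribute $O(\lambda)$. Fix $\alpha$ and $y$. Let $w$ be $w_\tau$ times a fixed cutoff in $\theta$ that equals one on the support of $\omega_\alpha$. Then

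$$\int\|k_p\|^2dr=\frac1{2\pi}\langle Tw,w\rangle_{L^2(\mathbb R)},$$

where $T$ has the kernel

$$\int\omega_\alpha(r,y,\theta)\,\omega_\alpha(r,y,\theta')\,\mathcal K\big((r,y,\theta),(r,y,\theta')\big)\,dr.$$

*The symbol of $T$.* Put $v=\theta-\theta'$ and $\psi_0=r-iv/2$. Since $\partial\rho(W)=\frac i2d^c\rho(W)$, the difference $\psi-\psi_0$ is smooth and vanishes to second order at $(r,v)=0$. Expand the first expression in (4) by Taylor's formula and substitute $v=2i(\psi_0-r)$. The integrand becomes the sum of

- the leading term $F\omega_\alpha^2\psi_0^{-n-1}$, with $F\omega_\alpha^2$ evaluated at the boundary point $(0,y,\theta)$;
- finitely many terms $r^j\psi_0^{-m}$ with $m-j\le n$, and $r^j\psi_0^m\ln\psi_0$ with $j,m\ge0$, whose coefficients are smooth in $\theta$;
- a remainder of any prescribed smoothness.

For $m\ge1$ we have $\psi_0^{-m}=\frac1{(m-1)!}\int_0^\infty\xi^{m-1}e^{-\xi r}e^{i\xi v/2}d\xi$. The logarithmic terms reduce to this case after differentiation in $v$. Taking the Fourier transform in $v$ and integrating in $r$, we find that $T=\sigma(\theta,-i\partial_\theta)$, where

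$$\sigma(\theta,\xi)=\frac{2\pi\,2^n}{n!}F\omega_\alpha^2\,\xi_+^{n-1}+\begin{cases}O\big((1+\xi)^{n-2}\big),&\xi\ge0,\\O\big((1+|\xi|)^{-M}\big),&\xi<0.\end{cases}\tag{9}$$

The symbol is compactly supported in $\theta$, and (9) may be differentiated in $\theta$.

*Estimates for $w$.* By (6), for $|\tau|\le2\lambda$ and $m\ge1$,

$$(-i\partial_\theta)^mw=(\tau\partial_\theta\Theta)^mw+O(\lambda^{m-1}).\tag{10}$$

Suppose next that $\tau\xi\le0$, or that $|\xi|$ is less than a small multiple of $|\tau|$. Then the phase $\tau\Theta-\xi\theta$ has derivative of size $|\tau|+|\xi|$. Put $\Lambda=1+|\tau|+|\xi|$. By (6), a first integration by parts gains $1/\Lambda$, and each further one gains $\lambda/\Lambda$. Hence

$$|\hat w(\xi)|\lesssim\Lambda^{-1}(1+\Lambda/\lambda)^{-M}.\tag{11}$$

The same bound holds for $w$ times a fixed smooth function. Put

$$g(\tau)=\int_0^\infty\Lambda^{n-3}(1+\Lambda/\lambda)^{-M}d\xi.$$

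Since $n\ge2$, we have $\int(\lambda+|\tau|)g(\tau)\,d\tau\lesssim\lambda^n$.

*The case $\tau<0$.* By (9) and Schur's test, $\langle Tw,w\rangle\lesssim\int\varpi|\hat w|^2d\xi$, where $\varpi=(1+\xi)^{n-1}$ for $\xi\ge0$ and $\varpi=(1+|\xi|)^{-M}$ for $\xi<0$. Use (11) where it applies, and the decay of $\varpi$ elsewhere. This gives $\langle Tw,w\rangle\lesssim g(\tau)$.

*The case $0\le\tau\le2\lambda$.* By (10), the error term in (9) contributes $O(\lambda^{n-2})$. By (11), replacing $\xi_+^{n-1}$ with $\xi^{n-1}$ costs $O(g(\tau))$. Using (10) once more,

$$\int\|k_p\|^2dr=\frac{\tau^{n-1}}{n!}\int F\omega_\alpha^2\,b^{-n}d\theta+O\big(\lambda^{n-2}+g(\tau)\big).$$

On the boundary, $\sum\omega_\alpha^2\,dy\,d\theta=dS/|\nabla\rho|$. By (5), the main terms therefore add up to $C_a\tau^{n-1}/((4\pi)^n(n-1)!)$. Integration against $\lambda'-\tau$ finishes the proof. ∎

*Proof of Lemma 17.* Put $\mathcal B=-2ibW$. In a box, multiplication by $\tau'$ corresponds to the operator $\widetilde{\mathcal B}=-2ib^{1/2}\partial_\theta b^{1/2}$. By (6),

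$$(\widetilde{\mathcal B}-\tau)^2(\omega_\beta f)=\omega_\beta(\mathcal B-\tau)^2f+O(1)(\mathcal B-\tau)f+O(\lambda)f.$$

By Plancherel's theorem it thus suffices to show that

$$\Big(\int\|(\mathcal B-\tau)^mk_p\|^2_{L^2(\text{collar})}\,dr\Big)^{1/2}\lesssim\lambda^{(n-1+m)/2},\qquad m=0,1,2.\tag{12}$$

Decompose the integral in (4) dyadically, writing $\mathcal K=\sum_\ell\mathcal K_\ell$ with $\ell=1,2,4,\dots$ and $\mathcal K_1$ smooth. Each piece has the form $\ell^{n+1}G_\ell(z,\zeta,\ell\psi)$. Here $G_\ell$ and its derivatives decay rapidly in the last variable, in the right half-plane and uniformly in $\ell$. In particular,

$$|\mathcal K_\ell|\lesssim\mathcal E_\ell:=\ell^{n+1}(1+\ell|\psi|)^{-M}.$$

Write $\zeta_\theta=(r,y,\theta)$. Then $k_p=\sum_\ell T_\ell A$ for an amplitude $A$, where

$$T_\ell A(z)=\int\mathcal K_\ell(z,\zeta_\theta)A(\theta)e^{i\tau\Theta}d\theta.$$

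Let $\mathcal W=b(z)W_z+b(\zeta)W_\zeta$. Integration by parts gives

$$(\mathcal B-\tau)T_\ell A=-2i\int\big((\mathcal W\mathcal K_\ell)A+\mathcal K_\ell\,\partial_\theta(bA)\big)e^{i\tau\Theta}d\theta.$$

Since $W\rho=0$, the function $\mathcal W\psi$ vanishes on the diagonal. It is uniformly Lipschitz, so $|\mathcal W\psi|\lesssim|z-\zeta|\lesssim|\psi|^{1/2}$ and $|\mathcal W^2\psi|\lesssim1$. Hence $|\mathcal W^m\mathcal K_\ell|\lesssim\ell^{m/2}\mathcal E_\ell$ for $m\le2$. Applying the last identity at most twice, we get

$$|(\mathcal B-\tau)^mT_\ell A(z)|\lesssim(\ell+\lambda)^{m/2}\int\mathcal E_\ell(z,\zeta_\theta)\,d\theta.\tag{13}$$

For $\ell>\lambda$, we first integrate by parts repeatedly, using $e^{-\xi\psi}=-(\xi\,\partial_\theta\psi)^{-1}\partial_\theta e^{-\xi\psi}$. This is allowed because $\partial_\theta\operatorname{Im}\psi\ne0$ near the diagonal. Each step gains $1/\ell$ and preserves the form of the kernel. The $j$-th derivative of $Ae^{i\tau\Theta}$ is $\lambda^je^{i\tau\Theta}$ times an amplitude. So (13) holds with an additional factor $(\lambda/\ell)^M$.

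Since $\partial_\theta\operatorname{Im}\psi\ne0$ near the diagonal, we also have $\int\mathcal E_\ell\,d\theta\lesssim\ell^n$. The set $\{z:|\psi(z,\zeta)|\le\delta\}$ has volume $O(\delta^{n+1})$, and $|\psi|\gtrsim r$. Therefore $\iint\mathcal E_\ell\,dV(z)\,dr\lesssim\ell^{-1}$. It follows that the integral in (13) has norm $O(\ell^{(n-1)/2})$ in $L^2(dV\,dr)$. As $n\ge2$, summation over $\ell$ gives (12). ∎

### C.3 Proof of Theorem 2

The case $n=1$ is contained in Theorem 5, whose proof is independent of this section. Let $n\ge2$.

We use the standard volumetric bounds [17] for an ellipsoid $\mathcal E$ with semi-axes $\sigma_j$ in a complex Hilbert space:

$$H(\varepsilon;\mathcal E)\ge2\sum_j\Big(\ln\frac{\sigma_j}\varepsilon\Big)_+\ge H(2\varepsilon;\mathcal E)-3\,\#\{j:\sigma_j>\varepsilon\}.\tag{14}$$

The following lemma lets us move between Bergman norms and uniform norms.

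**Lemma 18.** *Let $\Omega$ be smoothly bounded and strongly pseudoconvex, and let $\Omega^\delta$ be its $\delta$-neighborhood. For small $\delta$:*

1. *The unit ball of $H^\infty(\Omega)$ is covered by $e^{O(\delta^{-n})}$ balls of radius $\delta^{1/2}$ in $A^2(\Omega)$.*
2. *The unit ball of $A^2(\Omega^\delta)$ is covered by $e^{O(\delta^{-n})}$ balls of radius $O(\delta^{-1/2})$ in the uniform norm on $\overline\Omega$, with centers in that unit ball.*

*Proof.* (1) The unit ball of $H^\infty(\Omega)$ lies in an ellipsoid $\{\int_{\partial\Omega}|f|^2dS\le C\}$. By Theorem 8, its semi-axes are $O(j^{-1/(2n)})$. Apply (14).

(2) Consider polydisks centered at boundary points, with radius a small multiple of $\delta$ in the complex normal direction and of $\delta^{1/2}$ in the complex tangential directions. They lie in $\Omega^\delta$ and have volume $\asymp\delta^{n+1}$. By the usual covering argument for nonisotropic balls [21], we can choose $k\asymp\delta^{-n}$ of them, with bounded overlap, whose concentric $\frac14$-dilates cover $\partial\Omega$.

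Let $a_{i\alpha}$ be the Taylor coefficients of $f$ on the $i$-th polydisk, in coordinates that make it the unit polydisk. If $f$ has norm at most one, then

$$\sum_{i,\alpha}\frac{|a_{i\alpha}|^2}{\prod_j(\alpha_j+1)}\lesssim\delta^{-n-1}.$$

By the Cauchy–Schwarz inequality, $\sum|a_{i\alpha}|(3/4)^{|\alpha|}\lesssim\delta^{-1/2}k$.

Round $\delta^{1/2}2^{-|\alpha|}a_{i\alpha}$ toward zero to a Gaussian integer $m_{i\alpha}$. Two functions with the same integers differ by $O(\delta^{-1/2})$ on $\partial\Omega$, and hence on $\overline\Omega$. Moreover, $\sum|m_{i\alpha}|(3/2)^{|\alpha|}\le Ck$. The number of such arrays is at most

$$e^{Ck}\prod_{i,\alpha}\sum_{m\in\mathbb Z[i]}e^{-|m|(3/2)^{|\alpha|}}=e^{O(k)}.\qquad∎$$

Put $\delta=1/L$, and let $h(L)$ be the main term in Theorem 2. Let $U_t$ be the unit ball of $A^2(\Omega_t)$. Theorem 8 and Lemma 12(2) give

$$\sum_j\big(2L+O(1)-(1\pm\delta)\mu_j(t)\big)_+=h(L)+O(L^n),\qquad t=0,1.\tag{15}$$

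They also show that the number of non-zero terms is $O(L^n)$. Since $u$ is Lipschitz, $\Omega_\delta$ and $\Omega_{1+\delta}$ contain neighborhoods of $K$ and $\overline D$, respectively, of width $\gtrsim\delta$.

For the upper bound, we compose three coverings.

1. By Lemma 18(1), $\mathcal A_K^D$ is covered by $e^{O(L^n)}$ translates of $\delta^{1/2}U_1$.
2. Lemma 7(2) gives $\lambda_j(\delta,1)\ge(1-\delta)\mu_j(1)$. By (14) and (15), the set $\delta^{1/2}U_1$ is covered by $e^{h(L)+O(L^n)}$ translates of $\varepsilon\delta^{1/2}U_\delta$.
3. By Lemma 18(2), the set $\varepsilon\delta^{1/2}U_\delta$ is covered by $e^{O(L^n)}$ balls of radius $O(\varepsilon)$ in $C(K)$.

A constant factor in $\varepsilon$ changes $h(L)$ by $O(L^n)$, so the upper bound follows.

For the lower bound, we compose three coverings again.

1. By Lemma 18(2), $U_{1+\delta}$ is covered by $e^{O(L^n)}$ translates of $C\delta^{-1/2}\mathcal A_K^D$.
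2. The set $C\delta^{-1/2}\mathcal A_K^D$ is covered by $e^{H(\varepsilon;\mathcal A_K^D)}$ balls of radius $2C\delta^{-1/2}\varepsilon$ in $H^\infty(\Omega_0)$.
3. By Lemma 18(1), each of these balls is covered by $e^{O(L^n)}$ translates of $2C\varepsilon U_0$.

Thus the entropy of $U_{1+\delta}$ in $A^2(\Omega_0)$ at radius $2C\varepsilon$ is at most $H(\varepsilon;\mathcal A_K^D)+O(L^n)$. Lemma 7(3) gives $\lambda_j(0,1+\delta)\le(1+\delta)\mu_j(0)$. By (14) and (15), the same entropy is at least $h(L)-O(L^n)$. ∎

### C.4 Proof of Theorem 5

Throughout this section $n=1$. A quantity is *negligible* if it is $O(N^{-M})$ for every $M$. A matrix indexed by Fourier modes is *smoothing* if its entries decay rapidly in both indices.

#### C.4.1 Boundary modes

Fix a regular level $t$. Let $\Gamma_i$ be the boundary curves of $\Omega_t$, and define their fluxes by $2\pi c_i=\int_{\Gamma_i}|\nabla u|\,dS$. Then $\sum c_i=c$. Parametrize $\Gamma_i$ with positive orientation by $z_i(\theta)$, $\theta\in\mathbb R/2\pi\mathbb Z$, so that

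$$|z_i'|=c_i/|\nabla u|.$$

For $f\in A^2(\Omega_t)$, let $\varphi_i=(f\circ z_i)\,z_i'$, in the sense of distributions, and let $\varphi_{i,m}$ be its Fourier coefficients. Let $x=\Psi f$ consist of the numbers $x_{i,m}=(\pi/m)^{1/2}\varphi_{i,m}$, $m\ge1$, together with the periods of $f\,dz$. There are $b_1$ periods, where $b_1$ is the first Betti number of $\Omega_t$, and we count them as modes with $m=0$.

The next lemma is a holomorphic counterpart of the description of Steklov spectra in [13].

**Lemma 19.** *The map $\Psi:A^2(\Omega_t)\to\ell^2$ is an isomorphism. The coefficients $\varphi_{i,m}$ with $m\le0$ are obtained from $x$ by a smoothing matrix. There are smoothing matrices $R,R'$ such that*

$$\|f\|_t^2=\langle(1+R)x,x\rangle,\qquad Q_t(f)=\sum_{i,\,m\ge1}\frac{2m}{c_i}|x_{i,m}|^2+\langle R'x,x\rangle.\tag{16}$$

*Moreover,*

$$\mu_j(t)=\frac{2j}c+O(1),\qquad\sum_{j\le N}\mu_j(t)=\frac{N^2+\chi(\Omega_t)N}c+O(1).\tag{17}$$

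*Proof.* Written in terms of $\varphi$, the boundary Cauchy operator differs from the projection onto positive modes by an operator with smooth kernel. It fixes the boundary data of holomorphic functions. By Stokes' formula, pairing $\varphi$ with a smooth function is a bounded functional of $f$. Hence $|\varphi_{i,m}|\lesssim(1+|m|)^{-M}\|f\|_t$ for $m\le0$.

If $f$ has zero periods, Green's formula applied to a primitive gives

$$\|f\|_t^2=\pi\sum_{i,\,m\ne0}\frac{|\varphi_{i,m}|^2}m.\tag{18}$$

It follows that $\|f\|_t\le\|x\|\lesssim\|f\|_t$ for such $f$.

To prove surjectivity, weld a copy of $\{|w|\ge1\}\cup\{\infty\}$ conformally to each $\Gamma_i$ along $w=e^{i\theta}$. Each component of $\Omega_t$ becomes a Riemann sphere. Take the rational function whose only pole is at the $i$-th point at infinity, with principal part $w^m$. Its derivative has zero periods, and its only positive mode is $(i,m)$. The periods are realized by functions $1/(z-z_0)$. So $\Psi$ is an isomorphism.

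The Cauchy integral of the datum $e^{im\theta}$ on $\Gamma_i$ reproduces this datum up to $O(m^{-M})$ in $C^\infty$. It therefore agrees, up to $O(m^{-M})$ in norm, with the preimage under $\Psi$ of that single mode. This proves the smoothing property. Now (16) follows from (18) and from

$$Q_t(f)=\sum_i\frac{2\pi}{c_i}\sum_{m\in\mathbb Z}|\varphi_{i,m}|^2.$$

The finitely many functions $1/(z-z_0)$ contribute only smoothing terms, again by Stokes' formula.

By (16), $Q_t$ is unitarily equivalent to a trace class perturbation of a diagonal operator. The entries $\nu_j$ of the latter, in increasing order, are $b_1$ zeros and the numbers $2m/c_i$. By Lidskii's inequality, $\sum|\mu_j(t)-\nu_j|<\infty$. The number of curves $\Gamma_i$ is $\chi(\Omega_t)+2b_1$, so

$$\sum_j(\lambda-\nu_j)_+=\frac{c\lambda^2}4-\frac{\chi(\Omega_t)\lambda}2+O(1).$$

We have $\nu_j=2j/c+O(1)$ and $\sum_{j\le N}\nu_j=\max_\lambda\big(N\lambda-\sum_j(\lambda-\nu_j)_+\big)$. This gives (17). ∎

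#### C.4.2 The product of the semi-axes

By Lemma 7 and (17), for regular $s<t$,

$$\lambda_j(s,t)=2(t-s)j/c+O(1).\tag{19}$$

From now on, $e_j$, $\lambda_j$, and $\hat f_j$ refer to $(s,t)=(0,1)$. Put

$$E_N=\operatorname{span}(e_1,\dots,e_N),\qquad Pf=\sum_{j\le N}\hat f_je_j.$$

We first claim that

$$\sup_K|e_j|\lesssim j,\qquad\|e_j\|_t\lesssim je^{tj/c}\quad(0\le t\le1).\tag{20}$$

At a point of $\partial K$, take an inscribed tangent disk of fixed radius $r_0$. By the mean value inequality, $|e_j|\lesssim j$ on the concentric circle of radius $r_0-1/j$, and $|e_j|\lesssim e^{j/c}$ on a fixed slightly larger circle. The three circles theorem gives the first bound.

On $\overline\Omega_{1-1/j}$ we have $|e_j|\lesssim je^{j/c}$. The two constants theorem then gives $|e_j|\lesssim je^{uj/c}$ on this set. This proves the second bound for $t\le1-1/j$, and for larger $t$ it is immediate.

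By density, Lemma 7(1) gives $\sum|\hat f_j|^2e^{t\lambda_j}\le\|f\|_t^2$ for all $f\in A^2(\Omega_t)$ when $t$ is regular. Combining this with (20), we obtain for fixed regular $s<t$

$$\|Pf\|_t\lesssim N^2\|f\|_t,\tag{21}$$

$$\|f\|_t\lesssim N^2e^{(t-s)N/c}\|f\|_s\quad\text{if }f\in E_N,\tag{22}$$

$$\|g\|_s\lesssim Ne^{-(t-s)N/c}\|g\|_t\quad\text{if }Pg=0.\tag{23}$$

**Lemma 20.** *We have $\displaystyle\sum_{j\le N}\lambda_j=\frac{N^2+\bar\chi N}c+o(N)$.*

*Proof.* Put $N'=\lfloor N-\ln^2N\rfloor$ and $S_{s,t}=\sum_{j\le N}\lambda_j(s,t)$. For regular $t$, consider on $E_N$ the norm $\|\cdot\|_t$ and the quotient norm

$$\|f\|'_t=\inf\{\|f+g\|_t:g\in A^2(\Omega_t),\ Pg=0\}.$$

Let $h(t)$ and $h'(t)$ be the logarithms of the corresponding Gram determinants of $e_1,\dots,e_N$. Then $h(0)=0$ and $h(1)=h'(1)=S_{0,1}$.

*Step 1: $h(t)-h'(t)=o(N)$ for regular $t\in(0,1)$.* Choose $\delta$ so that $[t-2\delta,t+\delta]\subset(0,1)$ contains no critical value. The corresponding region is a union of annuli, each with the conformal coordinate $w=\exp((u-t+i\tilde u)/c_i)$, where $\tilde u$ is a harmonic conjugate of $u$.

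Expand $f\,dz$ and $g\,dz$ in Laurent series in $w$. Their inner product over a circle $\{u=v\}$ equals the pairing of $f\,dz$ on $\{u=v+\delta\}$ with $g\,dz$ on $\{u=v-\delta\}$. Integrating over $t-\delta<v<t$ and adding the integral over $\Omega_{t-\delta}$, we get

$$|\langle f,g\rangle_t|\le2\|f\|_{t+\delta}\|g\|_{t-\delta}.$$

If $f\in E_{N'}$ and $Pg=0$, then (22) and (23) show that the right-hand side is negligible relative to $\|f\|_t\|g\|_t$. So the two norms agree on $E_{N'}$ up to a negligible relative error. By (21), they agree on all of $E_N$ up to a factor $O(N^2)$. The min-max principle gives $h(t)-h'(t)=O(\ln^3N)$.

*Step 2: $h'(t)-h(s)\le S_{s,t}+o(N)$ for regular $s<t$.* Let $j\le N'$, and let $f$ lie in the span of the first $j$ basis vectors for the pair $(s,t)$. By (19), (21), and (23), the norm $\|f-Pf\|_s$ is negligible relative to $\|f\|_s$. Also $\|Pf\|'_t\le\|f\|_t$.

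By the min-max principle, the logarithm of the $j$-th eigenvalue of $\|\cdot\|_t'^{\,2}$ relative to $\|\cdot\|_s^2$ on $E_N$ exceeds $\lambda_j(s,t)$ by at most a negligible amount. For $N'<j\le N$, the excess is $O(\ln^2N)$ by (19) and (22). Summation over $j$ proves the claim.

*Step 3.* The min-max principle also gives $h(t)-h(s)\ge S_{s,t}$. For any fixed partition $0=t_0<\dots<t_k=1$ by regular levels, we conclude that

$$S_{0,1}=\sum_lS_{t_l,t_{l+1}}+o(N).$$

By Lemma 7 and (17),

$$\frac{N^2+\chi(\Omega_t)N}c-O(1)\le\frac{S_{s,t}}{t-s}\le\frac{N^2+\chi(\Omega_s)N}c+O(1).$$

Since $\chi(\Omega_t)$ is a step function, refining the partition finishes the proof. ∎

#### C.4.3 The two volumes

Write $\operatorname{vol}_0$ and $\operatorname{vol}_1$ for the volumes on $E_N$ defined by $\|\cdot\|_0$ and $\|\cdot\|_1$. Put

$$Y=\{f\in E_N:\sup_K|f|\le1\},\qquad X=P\mathcal A_K^D,\qquad I(t)=\frac1{2\pi}\int_{\partial\Omega_t}|\nabla u|\ln|\nabla u|\,dS.$$

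**Lemma 21.** *With $V_N=N\ln\big(\pi^2e^2c^2/(2N^2)\big)$, we have*

$$\ln\operatorname{vol}_0Y=V_N-\frac{2N}cI(0)-\kappa N+o(N),\qquad\ln\operatorname{vol}_1X=V_N-\frac{2N}cI(1)+o(N).$$

*Moreover, $X$ contains a centered ball of radius $\gtrsim1/N$ for the norm $\|\cdot\|_1$.*

*Proof.* We first compute two model volumes at a level $t\in\{0,1\}$. Let $N_i=c_iN/c+O(\ln^2N)$. Consider the product of the bodies $\Sigma_{N_i}(|z_i'|)$, placed in the modes $1\le m\le N_i$. Passing from the coordinates $\varphi_{i,m}$ to $x_{i,m}$ multiplies volumes by $\prod_i\pi^{N_i}/N_i!$. Furthermore,

$$\sum_ic_i\langle\ln|z_i'|\rangle=\sum_ic_i\ln c_i-I(t).$$

By Lemma 15 and Stirling's formula, the logarithm of the volume of the product in the coordinates $x$ is

$$V_N-\frac{2N}cI(t)+o(N).\tag{24}$$

For the product of the bodies $B_{N_i}(|z_i'|)$, one has to subtract $\kappa N$. Both products lie between balls whose radii are powers of $N$.

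*The body $Y$.* Take $t=0$ and $N_i=\lceil c_iN/c+\ln^2N\rceil$. Fix $\delta>0$ below all critical values. For $f\in E_N$, the Laurent expansion in the annuli $\{0<u<\delta\}$ and (22) give

$$|\varphi_{i,m}|\lesssim m^{1/2}e^{-\delta m/c_i}\|f\|_\delta\lesssim m^{1/2}N^2e^{\delta(N/c-m/c_i)}\|f\|_0,\qquad m\ge1.$$

The modes $m>N_i$ are therefore negligible.

Let $F\subset E_N$ be the subspace on which all coordinates of $x$ with $m\le\sqrt N$ vanish. On $F$, all smoothing terms in Lemma 19 are negligible. Hence truncation to the modes $1\le m\le N_i$ preserves both $\|f\|_0$ and

$$\sup_K|f|=\max_i\sup|\varphi_i/z_i'|$$

up to negligible relative errors. The subspace $F$ and its image both have codimension $O(\sqrt N)$. By (20), $Y$ lies between balls whose radii are powers of $N$. Lemma 13(2) now compares $Y$ with $\prod B_{N_i}(|z_i'|)$ and gives the first formula.

*The ball inside $X$.* Take $t=1$ and $f\in E_N$. Lemma 7(2) and (16) give $\sum m|x_{i,m}|^2\lesssim N\|f\|_1^2$. Truncate $x$ at a large multiple of $N$ and apply $\Psi^{-1}$. We obtain a function $g$ with

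$$\|f-g\|_1\le\tfrac12\|f\|_1,\qquad\sup_D|g|\lesssim N\|f\|_1.$$

Since $P$ is orthogonal in $A^2(D)$, the support function of $X$ at $f$ is $\gtrsim\|f\|_1/N$. This proves the last assertion of the lemma.

*The body $X$.* Let $N_i=\lfloor c_iN/c-\ln^2N\rfloor$, and let $\Phi f$ consist of the coordinates $x_{i,m}$ with $\sqrt N<m\le N_i$. By (16), $\Phi\Phi^*$ is the identity up to a negligible error. If $Pg=0$, the Laurent expansion near $\partial D$ and (23) give, for a small fixed $\delta$,

$$|\varphi_{i,m}|\lesssim m^{1/2}e^{\delta m/c_i}\|g\|_{1-\delta}\lesssim m^{1/2}Ne^{\delta(m/c_i-N/c)}\|g\|_1.$$

So $\Phi-\Phi P$ is negligible. Up to a negligible error, $\Phi|_{E_N}$ is thus a coisometry whose kernel has dimension $O(\sqrt N)$. By Lemma 13(2) and the ball inside $X$,

$$\operatorname{vol}_1X=e^{o(N)}\operatorname{vol}(\Phi\mathcal A_K^D).$$

Let $\mathcal G$ be the set of boundary data $(g_i)$ that have only positive modes and satisfy $|g_i|\le|z_i'|$. Let $Z$ be the image of $\mathcal G$ in the coordinates $\Phi$. By Lemma 13(2), $\ln\operatorname{vol}Z$ is given by (24). It remains to compare $Z$ with $\Phi\mathcal A_K^D$.

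Fix $\eta>0$. By Lemma 19, the non-positive parts of the boundary data of $\mathcal A_K^D$ form a precompact set in the uniform norm. Split $\mathcal A_K^D$ into $k(\eta)$ pieces, independently of $N$, on each of which this part varies by at most $\eta$. If $f$ and $f'$ lie in the same piece, the positive part of the data of $(f-f')/2$ lies in $(1+C\eta)\mathcal G$. Lemma 13(3) gives

$$\operatorname{vol}(\Phi\mathcal A_K^D)\le k(\eta)(1+C\eta)^{2N}\operatorname{vol}Z.$$

Conversely, each $g\in\mathcal G$ is the positive part of the data of a unique function with zero periods, which lies in the Hardy space. The non-positive parts of these data again form a precompact set. The same splitting gives the reverse inequality. Letting $\eta\to0$ proves the second formula. ∎

#### C.4.4 Conclusion

We first show that $I(0)-I(1)=\bar\chi$. The exterior derivative of $\ln|\nabla u|\,d^cu$ is $\langle\nabla\ln|\nabla u|,\nabla u\rangle\,dA$. It is bounded, also near the finitely many critical points of $u$. Since $u$ is harmonic, the normal derivative of $\ln|\nabla u|$ along a level curve is minus the curvature of that curve. The formulas of Stokes, coarea, and Gauss–Bonnet therefore give

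$$I(1)-I(0)=-\int_0^1\chi(\Omega_t)\,dt=-\bar\chi.$$

Now take $N=\lceil cL+\ln^2L\rceil$. By (19) and (20), every $f\in\mathcal A_K^D$ satisfies

$$\sup_K|f-Pf|\lesssim\sum_{j>N}je^{-j/c}=o(\varepsilon/L).$$

If $f\in\varepsilon Y$, then $|\hat f_j|\lesssim\varepsilon$ for all $j$. The terms of $f$ with $j\le cL-\ln^2L$ have negligible norm in $A^2(D)$, and the remaining terms have norm $e^{O(\ln^2L)}$. Since $X$ contains a ball of radius $\gtrsim1/N$, the assumptions of Lemma 14 hold.

Finally, $\operatorname{vol}_0=\exp(-\sum_{j\le N}\lambda_j)\operatorname{vol}_1$. Lemmata 14, 20, and 21 yield

$$\begin{aligned}H(\varepsilon;\mathcal A_K^D)&=2NL-\frac{N^2+\bar\chi N}c+\frac{2N}c\big(I(0)-I(1)\big)+\kappa N+o(L)\\&=cL^2-\frac{(N-cL)^2}c+\Big(\frac{\bar\chi}c+\kappa\Big)N+o(L)\\&=cL^2+(\bar\chi+\kappa c)L+o(L).\qquad∎\end{aligned}$$

### C.5 Proof of Theorem 10

Write $f\in\mathcal A_s$ as $\sum a_me^{imz}$, so that $|a_m|\le e^{-s|m|}$. Put $N=\lceil L/s+\ln^2L\rceil$, and let $P$ retain the terms with $|m|\le N$. The unit ball $Y$ of the range of $P$ is a copy of $B_{2N+1}$.

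In the coordinates $a_me^{s|m|}$, the body $X=P\mathcal A_s$ contains the unit ball of $\ell^1$ and lies in the Euclidean ball of radius $\sqrt2$. The assumptions of Lemma 14 therefore hold, with $F$ spanned by the modes $L/s-\ln^2L<|m|\le N$.

On the line $\operatorname{Im}z=-s$, the positive modes of $f$ are the coordinates $a_me^{sm}$, $m\ge1$. The remaining modes are bounded by $e^{-2s|m|}$, so they form a precompact set in the uniform norm. The same holds on $\operatorname{Im}z=s$ with $m$ replaced by $-m$. Discard $a_0$ by Lemma 13(2). The splitting argument in the proof of Lemma 21 then shows that $X$ has volume $e^{o(N)}(\operatorname{vol}\Sigma_N)^2$ in these coordinates.

Returning to the coordinates $a_m$ multiplies the volume by $e^{-2sN(N+1)}$. By Lemmata 4 and 14,

$$\begin{aligned}H(\varepsilon;\mathcal A_s)&=2(2N+1)L-2sN(N+1)+\ln\frac{(\operatorname{vol}\Sigma_N)^2}{\operatorname{vol}B_{2N+1}}+o(L)\\&=4NL-2sN^2+2(L-sN)+2N(\kappa+\ln2)+o(L).\end{aligned}$$

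Inserting $N=L/s+O(\ln^2L)$ gives the claimed expansion. ∎
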